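\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[centering, hmargin=1in, vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{t:main}}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{M}_{0,6}}
\newcommand{\Mf}{\overline{M}_{0,5}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Rational points of bounded height on $M_{0,6}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space $M_{0,6}$ has
$\frac{40}{\zeta(3)}B^{3/2}+O(B^{3/2-\sigma})$ rational points of
anticanonical height at most $B$, for some $\sigma>0$, and that almost
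all of them lie on the Keel-Vermeire divisors.  This gives a three-term
asymptotic formula for the rational points of the Igusa quartic.
\end{abstract}

\maketitle

\section{Introduction}

One of the main uses of a presentation of a Cox ring is to count
rational points.  The generators provide integer coordinates, and the
relations become Diophantine equations \cite{Salberger}.  Many known
cases of Manin's conjecture \cite{BatyrevManin, Peyre} on points of
bounded anticanonical height were proved in this way.

The moduli space $\overline{M}_{0,n}$ has a finitely generated Cox ring
exactly when $n\leq 6$ \cite{Castravet, Braun}, and these are also the
cases in which its anticanonical class is big.  The counting problem
for $n=5$ was solved by de la Bret\`eche \cite{dlB5}, so $n=6$ is the
one that remains.  Here the geometry is well understood.  Hassett and
Tschinkel \cite{HT} proved that the effective cone of $\M$ is spanned by
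the boundary together with the fifteen divisors $Q_\pi$ of Keel and
Vermeire \cite{Vermeire}, Castravet \cite{Castravet} proved that these
divisors give generators of the Cox ring, and Bernal Guill\'en and
Maclagan \cite{BGM} found the relations.  On the arithmetic side, de la
Bret\`eche \cite{dlBSegre} treated the Segre cubic, a contraction of
$\M$ on which the $Q_\pi$ become hyperplane sections.  We know of no
asymptotic formula for the anticanonical height of $\M$ itself.  In this
paper we prove one.

The height is explicit.  Represent $P\in M_{0,6}(\Q)$ by vectors
$v_1,\dots,v_6\in\Q^2$, and write $[ij]=\det(v_i,v_j)$.  For each of the
ten partitions $T=ijk|lmn$ of $\{1,\dots,6\}$ into two triples, set
\[
s_T=[ij][ik][jk][lm][ln][mn].
\]
Scale the vector $(s_T)$ so that its entries are coprime integers, and
let $H(P)$ be the largest absolute value of an entry.  For a permutation
$\pi=(ij)(kl)(mn)$, the divisor $Q_\pi$ is the closure of the locus where
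the three pairs of points are orbits of an involution of $\PP^1$.  Our
main result is the following.

\begin{theorem}\label{t:main}
There is a constant $\sigma>0$ such that
\[
\#\{P\in M_{0,6}(\Q) : H(P)\leq B\}
=\frac{40}{\zeta(3)}B^{3/2}+O(B^{3/2-\sigma}).
\]
More precisely:
\begin{enumerate}
\item each of the $15$ divisors $Q_\pi$ contains
$\frac{8}{3\zeta(3)}B^{3/2}+O(B)$ of these points;
\item only $O(B^{3/2-\sigma})$ of them lie on no $Q_\pi$.
\end{enumerate}
\end{theorem}

The space $M_{0,6}$ parameterizes genus two curves with ordered
Weierstrass points.  By Thomae's formula the $s_T$ are, up to sign and a
common factor, the fourth powers of the even theta constants, and
$\bigcup Q_\pi$ is the bielliptic locus.  The theorem thus says that,
when they are counted up to twist and ordered by theta height, almost
all genus two curves with six rational Weierstrass points are
geometrically bielliptic.

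Theorem~\ref{t:main} falls short of Manin's conjecture for $\M$, which
predicts that the count in (2) has order $B(\log B)^{15}$.  We do not
prove this, and our $\sigma$, while effective, is small.  Part (2) is
the analogue for $\M$ of the theorem of Heath-Brown \cite{HBcubic} that
the lines dominate the count on a smooth cubic surface with three
coplanar rational lines.

The proof counts points in three ways.  The first uses the forgetful
maps to $\Mf$.  The second uses the classical fact that $\M$ is
birational to a quotient of $\PP^3$ by $(\Z/2)^4$, which lets us replace
rational points by vectors in lattices of rank four.  Together these
give the exponent $3/2$ exactly.  They cannot give less, since they do
not distinguish the points of $Q_\pi$ from the others.  The third count
treats the borderline points, using the relations of \cite{BGM} that
involve the equation of $Q_\pi$.

We give two applications.  The anticanonical image of $\M$ is the Igusa
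quartic threefold, which is the Satake compactification of
$\mathcal A_2(2)$ \cite{vdG}.  We find the first three terms of its
counting function.  We also determine the growth exponent of
$M_{0,6}(\Q)$ for every $S_6$-invariant nef height.

The paper is organized as follows.  Section~\ref{s:background}
introduces the Cox coordinates of a rational point and counts the points
on $Q_\pi$.  Section~\ref{s:lattices} contains the first two counts.  The
third count, and the proof of Theorem~\ref{t:main}, are in
Section~\ref{s:main}.  The applications are in
Section~\ref{s:applications}.

\section{Heights and Cox coordinates}\label{s:background}

This section fixes notation and proves Lemma~\ref{l:KV}, which supplies
the main term.  Throughout, $B$ is large, $\eps>0$ is arbitrarily small,
and implied constants may depend on $\eps$ and on the parameter $\eta$
introduced later.  We use without comment that a nonzero integer $n$ has
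$O(|n|^\eps)$ divisors.

The boundary of $\M$ consists of $15$ divisors $\delta_{ij}$ and $10$
divisors $\delta_T$.  We name a partition $T$ by either of its triples,
and write $ij\subset T$ if $i$ and $j$ lie in the same triple.  Two
distinct boundary divisors meet only if they are $\delta_{ij}$ and
$\delta_{kl}$ with disjoint pairs, or $\delta_{ij}$ and $\delta_T$ with
$ij\subset T$.  This is also true over $\Z$.  Put
\[
\Delta_2=\sum_{i<j}\delta_{ij},\qquad \Delta_3=\sum_T\delta_T,\qquad
\Gamma_i=\sum_{j\neq i}\delta_{ij}.
\]
The $s_T$ are sections of $-K=-K_{\M}$ with no common zero, and their
divisors give
\begin{equation}\label{e:K}
-K\sim 2\delta_T+\sum_{ij\subset T}\delta_{ij},\qquad
-5K\sim 2\Delta_2+\Delta_3 .
\end{equation}
Let $\phi_i\colon\M\to\Mf$ forget the $i$th point.  The boundary of $\Mf$
has class $-2K_{\Mf}$, and pulls back to $\Delta_2-\Gamma_i+\Delta_3$.
Thus
\begin{equation}\label{e:pullback}
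\phi_i^*(-2K_{\Mf})\sim -5K-\Delta_2-\Gamma_i .
\end{equation}

A point $P\in M_{0,6}(\Q)$ extends to a $\Z$-point of $\M$.  Pulling back
the ideals of a boundary divisor $\delta_I$ and of the closure of
$Q_\pi$, we get ideals of $\Z$ with generators $x_I>0$ and $y_\pi\geq0$.
These are the \emph{Cox coordinates} of $P$.  We have $y_\pi=0$ if and
only if $P\in Q_\pi$, and $x_I$ and $x_J$ are coprime whenever $\delta_I$
and $\delta_J$ are disjoint.

A rational function on $\M$ over $\Z$ is determined up to sign by its
divisor.  Hence a Laurent monomial of degree zero in each $v_i$ satisfies
\begin{equation}\label{e:monomial}
\prod_{i<j}[ij]^{a_{ij}}=\pm\prod_I x_I^{a(I)},
\end{equation}
where $a(I)$ is the sum of the $a_{ij}$ with $i,j$ in the pair or triple
$I$.  In particular the $x_I$ determine all cross-ratios up to sign, so
they determine $P$ up to $O(1)$ choices.  Also, the primitive integer
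multiple of $(s_T)$ has entries $\pm x_T^2\prod_{ij\subset T}x_{ij}$.

We need the second and third families of relations in
\cite[Theorem 1.1]{BGM}.  For $\pi=(ij)(kl)(mn)$ they give
\begin{align}
x_{ikm}y_\pi&=\pm x_{il}x_{jm}x_{kn}x_{ijl}x_{ijm}x_{ikl}
\pm x_{in}x_{jk}x_{lm}x_{ijk}x_{ijn}x_{imn},\label{e:rel2}\\
x_{ij}y_\pi&=\pm x_{ik}x_{il}x_{jm}x_{jn}x_{ikl}^2
\pm x_{im}x_{in}x_{jk}x_{jl}x_{imn}^2,\label{e:rel3}
\end{align}
with signs depending on $P$.  These are valid over $\Z$: the ratio $f$ of
the two terms on the right is nonconstant modulo every prime, so the
divisor of $1+f$ has no vertical component.

For each $I$ fix a continuous metric on $\mathcal O(\delta_I)$ over
$\M(\R)$ for which the canonical section $1_I$ has norm at most one.  Set
$h_I=x_I/\|1_I(P)\|\geq x_I$, and $h(\sum a_I\delta_I)=\prod h_I^{a_I}$.
These are Weil heights.  So $h(E)\asymp h(E')$ when $E\sim E'$, and
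$H(P)\asymp h(-K)$.  Since the divisors $\delta_T$ are disjoint,
\begin{equation}\label{e:oneT}
x_T\asymp h_T\quad\text{for all but at most one }T .
\end{equation}

The image of $Q_\pi$ in the Igusa quartic is a Steiner surface
\cite{Mukai}.  The next lemma comes from writing out its
parameterization.

\begin{lemma}\label{l:KV}
The number of $P\in (Q_\pi\cap M_{0,6})(\Q)$ with $H(P)\leq B$ is
$\frac{8}{3\zeta(3)}B^{3/2}+O(B)$.  At most $O(B)$ of these lie on a
second divisor $Q_{\pi'}$.
\end{lemma}

\begin{proof}
Take $\pi=(12)(34)(56)$, and let
$g_i(v)=\det(v_{2i-1},v)\det(v_{2i},v)$ for $i=1,2,3$.  Then $P\in Q_\pi$
if and only if these three quadratic forms are linearly dependent.  In
that case rescale the vectors so that $g_1+g_2+g_3=0$, and put $a=[12]$,
$b=[34]$, $c=[56]$.  The point $(a:b:c)\in\PP^2(\Q)$ depends only on $P$.
Computing the discriminant of $g_3=-g_1-g_2$ gives
$c^2=a^2+b^2-2([13][24]+[14][23])$.  With the Pl\"ucker relation this
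yields
\begin{equation}\label{e:cosine}
4[13][24]=(a+b)^2-c^2,\qquad 4[14][23]=(a-b)^2-c^2 ,
\end{equation}
and there are similar formulas for the other pairs.  Thus $abc\neq0$ and
\[
A:=(a+b+c)(a+b-c)(a-b+c)(-a+b+c)\neq0 .
\]
Conversely, suppose $abcA\neq0$.  Then \eqref{e:cosine} determines the
cross-ratio of the first four points, and $a,b$ determine the scaling of
$g_1,g_2$.  The form $-g_1-g_2$ has discriminant $c^2$, so its roots are
rational, and the sign of $c$ determines their order.  The six points are
distinct by \eqref{e:cosine} and its analogues.  So $P\mapsto(a:b:c)$ is a
bijection onto the rational points with $abcA\neq0$.

Using \eqref{e:cosine} and $[45][46]=g_3(v_4)=-g_1(v_4)=-[14][24]$, we
find that $64s_{135}=\pm A(a+b+c)^2$ and $64s_{123}=\pm4Aac$.  By symmetry
the ten $s_T$ are, up to sign and a common factor, the four numbers
$(a\pm b\pm c)^2$ and two copies each of $4ab,4ac,4bc$.  For coprime
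integers $a,b,c$ it follows that
\[
H(P)=\begin{cases}(|a|+|b|+|c|)^2&\text{if $a+b+c$ is odd,}\\
(|a|+|b|+|c|)^2/4&\text{if $a+b+c$ is even.}\end{cases}
\]
Each of the seven nonzero classes modulo $2$ contains
$\frac{4}{21\zeta(3)}R^3+O(R^2)$ primitive vectors with
$|a|+|b|+|c|\leq R$.  Four classes have odd sum and three have even sum.
The count is therefore
$\frac12\cdot\frac{4}{21\zeta(3)}(4+3\cdot8)B^{3/2}+O(B)$.  Here we used
that a fixed plane curve contains $O(R^2)$ points with coordinates at
most $R$, which also gives the last assertion.
\end{proof}

\section{Counting in lattices}\label{s:lattices}

In this section we reduce the problem to a narrow range of the heights
$h_{ij}$.  Fix $0<\eta<1/10$, and put $\theta=\eta/200$.  Call a point $P$
with $H(P)\leq B$ \emph{balanced} if
\begin{equation}\label{e:balanced}
h(\Delta_2+\Gamma_i)\leq B^{2+\theta}\qquad\text{for }1\leq i\leq6 .
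\end{equation}
We first bound the number of unbalanced points.  We then attach to $P$ a
squarefree integer $D(P)$, and bound the number of balanced points for
which it is small.

We use two standard facts about a lattice $\Lambda$ of rank $k$ in a
Euclidean space.  If the ball of radius $R$ contains $k$ independent
lattice vectors, then it contains $O(R^k/\det\Lambda)$ lattice vectors.
If $k=2$, it always contains $O(1+R^2/\det\Lambda)$ primitive vectors.
Norms at the real place are Euclidean.  A basis $(b_i)$ is
\emph{orthogonal} for a $p$-adic norm if
$\|\sum t_ib_i\|=\max|t_i|_p\|b_i\|$.  Every flag has an adapted
orthogonal basis, and a norm induces norms on the exterior powers.

\subsection{Forgetting a point}
The anticanonical height on $M_{0,5}(\Q)$ is
\[
H_5=\prod_\nu m_\nu,\qquad
m_\nu=\max\big|[ij][ik][jk][lm]^2\big|_\nu ,
\]
where $\nu$ runs over the places of $\Q$ and the maximum is over
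$\{i,j,k,l,m\}=\{1,\dots,5\}$.  By \cite{dlB5} there are
$O(A^{1+\eps})$ points with $H_5\leq A$.  The following lemma is a version
of the usual lattice bound for conics, as in \cite{BHB}, in which the
real place is treated like the others.

\begin{lemma}\label{l:forget}
For $A\geq1$, the number of $P\in M_{0,6}(\Q)$ with $H(P)\leq B$ and
$H_5(\phi_i(P))\leq A$ is $O(A^\eps(A+B))$.
\end{lemma}

\begin{proof}
Take $i=6$ and fix $v_1,\dots,v_5$.  By dyadic summation it is enough to
show that there are $O(H_5^\eps(1+B/H_5))$ choices for the sixth point.

Fix a place $\nu$.  After relabeling the five vectors, rescaling them, and
applying an element of $\GL_2(\Q_\nu)$, we may assume that they are
\[
(0,1),\quad(\alpha,1),\quad(1,0),\quad(1,\beta),\quad(1,1),
\]
where $|\alpha|,|\beta|\ll1$, and all brackets except $[12]$ and $[34]$
have absolute value $\asymp1$.  Indeed, these coordinates describe the
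complement in $\Mf$ of the eight boundary divisors other than
$\delta_{12}$ and $\delta_{34}$, and such charts cover $\Mf$ over $\Z$.  At
finite places all implied constants are one.  Now $m_\nu\asymp1$.  Writing
$v_6=(\xi,\xi')$ and using the triples $136,146,236,246$, we get
\[
\max_T|s_T|\gg\max(|\xi|,|\alpha\xi'|)\max(|\xi'|,|\beta\xi|)
\gg\max(|\xi|^2/t,\;t|\xi'|^2),
\]
where $t$ is the point of the interval
$[\min(1,|\alpha|),\max(1,|\beta|^{-1})]$ nearest to $|\xi/\xi'|$.  At the
real place round $t$ to a power of two.  The last expression is then
$\asymp N_\nu(v_6)^2$ for a norm $N_\nu$ of determinant one.  Here the
determinant of a norm is the induced norm of the standard generator of
$\bigwedge^2\Q_\nu^2$.  For finite $\nu$ the norm $N_\nu$ is a multiple of
the norm defined by a lattice.

Undoing the normalization, we obtain norms with
$N_\nu(v_6)^2\ll\max_T|s_T|_\nu$ and determinant $\asymp m_\nu$.  Almost
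all of them are the standard norm.  There are
$1+\operatorname{ord}_p(\alpha\beta)$ possibilities for $N_p$, and
$O(1+|\log|\alpha\beta||)$ for $N_\infty$.  The product of
$|\alpha\beta|_\nu^{-1}$ over all places is a height for the boundary of
$\Mf$, so it is $\asymp H_5^2$.  Hence there are $O(H_5^\eps)$ possible
systems $(N_\nu)$.  For each system, the points of $\PP^1(\Q)$ with
$\prod_\nu N_\nu^2\ll B$ correspond to primitive vectors of length
$\ll B^{1/2}$ in a plane lattice of determinant $\asymp H_5$.  There are
$O(1+B/H_5)$ of these.
\end{proof}

\begin{proposition}\label{p:unbalanced}
There are $O(B^{3/2-\theta/2+\eps})$ unbalanced points with $H(P)\leq B$.
\end{proposition}

\begin{proof}
If \eqref{e:balanced} fails for $i$, then
$H_5(\phi_i(P))^2\ll B^{3-\theta}$ by \eqref{e:pullback}.  Apply
Lemma~\ref{l:forget}.
\end{proof}

\subsection{Twists of $\PP^3$}
For an odd prime $p$, let $S_p$ be the set of $i$ for which $p$ divides
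$\prod_{k\neq i}x_{ik}$ to an odd power.  The pairs $ij$ with
$p\mid x_{ij}$ are disjoint, and $S_p$ is a union of some of them.  Let
$D_{jk}$ be the product of the odd primes for which $S_p$ is $\{j,k\}$ or
its complement, and put
\[
D=D(P)=\prod_{j<k}D_{jk},\qquad e_i=\prod_{k\neq i}D_{ik}.
\]
A prime factor of $D_{jk}$ divides either $x_{jk}$, or both $x_{ab}$ and
$x_{cd}$ for some partition $ab|cd$ of the other four indices.  It follows
that
\begin{equation}\label{e:Dbounds}
D\,\Big|\prod_{j<k}x_{jk},\qquad De_i\leq h(\Delta_2+\Gamma_i),\qquad
D_{12}D_{34}\leq H(P).
\end{equation}
For the last inequality, note that $D_{12}D_{34}$ divides
$\prod_{ij\subset T}x_{ij}$ for $T=125|346$.  The same bound holds for any
two disjoint pairs.

Let $f_i=\prod_{k\neq i}[ik]$.  Up to sign and squares, $f_1/f_2$ equals
$[13][14][25][26]/([15][16][23][24])$, and so by \eqref{e:monomial} equals
$\prod_{k\neq1}x_{1k}\prod_{k\neq2}x_{2k}$.  The same is true for every
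pair of indices.  We can therefore choose
$\epsilon_i\in\{\pm1,\pm2\}$ and $\gamma,\rho_i\in\Q^*$ so that the
squarefree integers
\[
d_i=\epsilon_iD/e_i\qquad\text{satisfy}\qquad d_i\rho_i^2=\gamma/f_i .
\]
We call the collection $(D_{jk},\epsilon_i)$ the \emph{type} of $P$.  There
are $O(D_0^{1+\eps})$ types with $D\leq D_0$.

The next lemma is the key step of this section.  It is an arithmetic form
of Klein's correspondence between points of $\PP^3$ and planes on a
four-dimensional quadric.

\begin{lemma}\label{l:spin}
To each type one can attach $O(D^\eps)$ Euclidean lattices $\Lambda$ of
rank four, and to each point $P$ of that type a nonzero vector $w_P$ in one
of these lattices, with the following properties.
\begin{enumerate}
\item We have $|w_P|^4\asymp H(P)$, and the line $\Q w_P$ determines $P$.
\item We have $\det\Lambda=D$, and every sublattice of rank three has
determinant $\gg D^{1/2}$.
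\item A sublattice of rank two that contains some $w_P$ has determinant
$\asymp(\sum|d_i|n_i^2)^{1/2}$, for some $n\in\Z^6$ with
$\sum d_in_i^2=0$ and with at most two entries equal to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $V=\Q^6$ the form $\langle t,t'\rangle=\sum d_it_it_i'$.  Lagrange's
identity says that $\sum_iG(v_i)/f_i=0$ for every binary quartic $G$.  So
\[
W_P=\{(\rho_ig(v_i))_{i} : g\text{ a binary quadratic form}\}
\]
is a three-dimensional isotropic subspace of $V$.  It determines $P$,
because the coordinate functions on $W_P$ give the six points back as
points on a conic in $\PP(W_P^*)$.  A nonzero vector of $W_P$ has at most
two zero entries.

Since it contains $W_P$, the space $V$ is hyperbolic.  For each type that
occurs, fix an isometry $V\cong\bigwedge^2E$, where $E=\Q^4$ and the form is
the wedge product.  The maximal isotropic subspaces form two families,
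$w\wedge E$ for $w\in E$ and $\bigwedge^2U$ for $U\subset E$ a hyperplane.
Changing the sign of $\rho_1$ exchanges the families, so we may assume that
$W_P=w_P\wedge E$.

\emph{Norms on $V$.}  Set $\|t\|_p=\max_i|d_i|_p^{1/2}|t_i|_p$ and
$\|t\|_\infty^2=\sum|d_i|t_i^2$.  For a subspace $W$ with basis
$b_1,\dots,b_k$, write $\Ht(W)=\prod_\nu\|b_1\wedge\dots\wedge b_k\|_\nu$.
This is the usual absolute height of the image of $W$ in
$\overline{\Q}^6$ under $t_i\mapsto\sqrt{d_i}\,t_i$, so $\Ht(W)\geq1$.  For
$W_P$, the squares of the Pl\"ucker coordinates of this image are
\[
\frac{\gamma^3([ij][ik][jk])^2}{f_if_jf_k}
=\pm\frac{\gamma^3s_{ijk}}{\prod_{a<b}[ab]} .
\]
Hence $\Ht(W_P)^2\asymp H(P)$.

For $\nu\neq2$ the space $V\otimes\Q_\nu$ has a basis of three hyperbolic
pairs $a_i,a_i'$ that is orthogonal for the norm and satisfies
$\|a_i\|\|a_i'\|=1$.  At the real place this holds because the signature is
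$(3,3)$.  For odd $p\nmid D$ the form is unimodular, and all six norms can
be taken to be $1$.  For $p\mid D$ exactly four of the $d_i$ are divisible
by $p$, so the form is $q_0\perp pq_1$ with $q_0,q_1$ unimodular of ranks
two and four.  Both are hyperbolic by Springer's theorem.  We get one pair
with norms $1,1$, and two pairs with norms $p^{-1/2},p^{1/2}$.  At $p=2$
there are finitely many possibilities for the $d_i$ modulo squares of
units.  So $\|\cdot\|_2$ is within an absolute constant of the maximum norm
in some hyperbolic basis.  We replace it by that norm, which changes
heights by bounded factors.

\emph{Norms on $E$.}  The six lines of $\PP(E\otimes\Q_\nu)$ given by a
hyperbolic basis are the edges of a tetrahedron.  Let $b_1,\dots,b_4$
represent its vertices.  The three products
$\|b_i\wedge b_j\|\|b_k\wedge b_l\|$ over opposite edges all equal
$|\det(b_1,\dots,b_4)|_\nu$.  Therefore there are unique positive numbers
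$\|b_i\|$ with $\|b_i\|\|b_j\|=\|b_i\wedge b_j\|$.  Declaring the $b_i$
orthogonal gives a norm on $E\otimes\Q_\nu$.  It induces the given norm on
$V\otimes\Q_\nu$ and the standard one on $\bigwedge^4E\otimes\Q_\nu$, and it
is the standard norm for almost all $\nu$.  Computing in orthogonal bases
adapted to $w$ or $U$, we find
\[
\Ht(w\wedge E)=\Ht(\Q w)^2,\qquad
\Ht({\textstyle\bigwedge^2}U)=\Ht(U)^2 .
\]
So $\Ht(\Q w_P)^4\asymp H(P)$, and $\Ht(U)\gg1$ for every hyperplane $U$.

\emph{The lattices.}  At a prime $p$ the four numbers $\|b_i\|$ lie in
$p^{\Z/2}$.  If $p\nmid D$ they lie in one coset of $p^\Z$, and if $p\mid D$
two lie in each coset.  Rescale $w_P$ so that
$r_p=\|w_P\|_p\in\{1,p^{-1/2}\}$ for all $p$.  The type determines $r_p$ for
$p\nmid D$, so there are $O(D^\eps)$ possibilities for $(r_p)$.  Put
$r=\prod r_p$, and
\[
\Lambda=\{w\in E:\|w\|_p\leq r_p\text{ for all }p\},\qquad
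|w|=r\|w\|_\infty .
\]
Then $|w_P|=\Ht(\Q w_P)$, which proves (1).

The lattice $\Lambda\otimes\Z_p$ has an orthogonal basis with all norms
equal to $r_p$ if $p\nmid D$, and with norms
$r_p,r_p,r_pp^{-1/2},r_pp^{-1/2}$ if $p\mid D$.  Let $\omega$ be the wedge of
a basis of a sublattice $\Lambda'$ of rank $k$.  Then
\[
\det\Lambda'=r^k\|\omega\|_\infty
=\Ht(\Q\Lambda')\prod_p\frac{r_p^k}{\|\omega\|_p}.
\]
Each factor of the product is at least $1$.  For $k=3$ the factor at
$p\mid D$ is at least $p^{1/2}$.  For $\Lambda'=\Lambda$ the factor is $p$ if
$p\mid D$, and $1$ otherwise.  This proves (2).

Finally let $k=2$, and write $\omega=(t_1,\dots,t_6)\in V$.  The number $r^2$
is rational, with $|r^2|_p=r_p^{-2}$.  For odd $p$ the bound
$\|\omega\|_p\leq r_p^2$ gives $|r^2t_i|_p\leq|d_i|_p^{-1/2}<p$, so $r^2t_i$
is $p$-integral.  Similarly $|r^2t_i|_2\ll1$.  Let $n$ be $r^2\omega$ times a
fixed power of two that clears the denominators.  If $w_P\in\Lambda'$ then
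$n\in w_P\wedge E=W_P$, and (3) follows.
\end{proof}

\begin{proposition}\label{p:smallD}
There are $O(B^{3/2-\theta+\eps})$ balanced points with $H(P)\leq B$ and
$D(P)\leq B^{3/2-\eta}$.
\end{proposition}

\begin{proof}
Restrict $D$ to an interval $(D_0/2,D_0]$ with $D_0\leq B^{3/2-\eta}$.
Lemma~\ref{l:spin} gives $O(D_0B^\eps)$ lattices.  In each of them, let
$\Lambda'$ be the sublattice generated by the vectors $w_P$ of the points
being counted.  These vectors have length $\ll B^{1/4}$.  If $\Lambda'$ has
rank $1$, $3$ or $4$, then their number is $O(1)$, $O(B^{3/4}D^{-1/2})$ or
$O(B/D)$.  The total from these cases is
\[
\ll B^\eps(D_0+B^{3/4}D_0^{1/2}+B)\ll B^{3/2-\eta/2+\eps}.
\]

Suppose that $\Lambda'$ has rank two and determinant $L$, so that it accounts
for $O(B^{1/2}/L)$ points.  The lattices with $L\geq DB^{\theta-1}$ contribute
$O(B^{3/2-\theta+\eps})$.  Assume now that $L<DB^{\theta-1}$.  Take $n$ as in
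Lemma~\ref{l:spin}(3), and let $J=\{i:n_i\neq0\}$, so $|J|\geq4$.  By
\eqref{e:balanced} and \eqref{e:Dbounds} we have
$|d_i|\geq D/e_i\geq D^2B^{-2-\theta}$.  Comparing this with
$|d_i|n_i^2\ll L^2$ gives
\begin{equation}\label{e:short}
L\gg DB^{-1-\theta/2},\qquad n_i^2\ll B^{3\theta},\qquad
De_i\gg B^{2-2\theta}\ \text{ for }i\in J .
\end{equation}
In particular $e_i>1$ for $i\in J$.  We show that few types satisfy an
equation $\sum d_in_i^2=0$ with $n$ this small.

Call a pair $jk$ \emph{null} if $d_jn_j^2+d_kn_k^2=0$.  A null pair is either
the complement of $J$, or is contained in $J$.  In the second case
$e_j=e_k$, since $d_j$ and $d_k$ are squarefree, and so
$e_j=e_k=D_{jk}>1$.  As the $D_{jk}$ are pairwise coprime, distinct null
pairs are disjoint.  After relabeling, we may assume that every null pair is
one of $12,34,56$, and that $1,3\in J$.  Let $D'$ be the product of the
twelve $D_{jk}$ other than $D_{12},D_{34},D_{56}$.  By \eqref{e:short} and
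\eqref{e:Dbounds},
\[
B^{4-4\theta}\ll D^2e_1e_3\leq D^2D_{12}D_{34}D'^2\leq B^{4-2\eta}D'^2 .
\]
Thus $D'\gg B^{198\theta}$, and some pair $jk$ that is not null has
$D_{jk}\gg B^{16\theta}$.

In the equation $\sum d_in_i^2=0$, the four terms with $i\neq j,k$ contain
the factor $D_{jk}$.  The other two do not, and their sum is nonzero.  So
$D_{jk}$ is determined by $n$, the $\epsilon_i$, and the other fourteen
factors of $D$.  There are $O(B^{9\theta})$ choices of $n$, and hence
$O(D_0B^{-7\theta+\eps})$ lattices in this last case.  By \eqref{e:short}
each accounts for $O(B^{3/2+\theta/2}/D_0)$ points, which is sufficient.
\end{proof}

\section{The asymptotic formula}\label{s:main}

We now treat the points left by Section~\ref{s:lattices}.  This is the only
part of the argument that uses the condition $y_\pi\neq0$.  We need two
results of Heath-Brown.
\begin{enumerate}
\item[(A)] \cite[Lemma 3]{HBsquarefree} If $(a_1,a_2,a_3)\in\Z^3$ is
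primitive, then the number of primitive solutions of $\sum a_it_i=0$ with
$|t_i|\leq T_i$ is $O(1+T_1T_2T_3/\max_i|a_i|T_i)$.
\item[(B)] \cite[Theorem 5]{HBcurves} An irreducible curve of degree $d$ in
$\PP^3$ has $O_{d,\eps}(U^{2/d+\eps})$ rational points of height at most $U$.
\end{enumerate}

\begin{maintheorem}
There is a constant $\sigma>0$ such that
\[
\#\{P\in M_{0,6}(\Q) : H(P)\leq B\}
=\frac{40}{\zeta(3)}B^{3/2}+O(B^{3/2-\sigma}).
\]
More precisely:
\begin{enumerate}
\item each of the $15$ divisors $Q_\pi$ contains
$\frac{8}{3\zeta(3)}B^{3/2}+O(B)$ of these points;
\item only $O(B^{3/2-\sigma})$ of them lie on no $Q_\pi$.
\end{enumerate}
\end{maintheorem}

\begin{proof}
By Lemma~\ref{l:KV} we only have to prove (2).  Write $U\lesssim U'$ if
$U\ll B^{C\eta}U'$ for an absolute constant $C$, and $U\approx U'$ if also
$U'\lesssim U$.  Divisor functions and powers of $\log B$ are $\lesssim1$.
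Let $\mathcal P$ be the set of balanced points with $B/2<H(P)\leq B$ and
$D(P)>B^{3/2-\eta}$ that lie on no $Q_\pi$.  We will show that
\begin{equation}\label{e:goal}
\#\mathcal P\lesssim B^{59/40}.
\end{equation}
Since $59/40<3/2$, part (2) then follows from
Propositions~\ref{p:unbalanced} and \ref{p:smallD} by fixing a small $\eta$
and summing over dyadic ranges of the height.

\medskip\noindent\textbf{Step 1: the sizes of the coordinates.}
By \eqref{e:K} each $h_I$ lies between $1$ and $O(B)$.  So we may assume that
$X_I/2<h_I\leq X_I$ on $\mathcal P$, for fixed numbers $X_I$.  Multiplying
the six inequalities \eqref{e:balanced} gives
$h(\Delta_2)^8\leq B^{12+6\theta}$.  On the other hand, $D$ is a squarefree
divisor of $\prod x_{ij}\leq h(\Delta_2)$.  Therefore
\begin{equation}\label{e:generic}
\prod_{i<j}X_{ij}\approx B^{3/2},\qquad x_{ij}\approx X_{ij},\qquad
\gcd(x_{ij},x_{kl})\lesssim1\ \text{ for }ij\neq kl .
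\end{equation}
Now \eqref{e:balanced} gives $h(\Gamma_i)\lesssim B^{1/2}$.  The product of
these six heights is $h(\Delta_2)^2\approx B^3$, so
$h(\Gamma_i)\approx B^{1/2}$ for each $i$.

Relabel so that $X_{12}=B^\tau$ is the largest of the $X_{ij}$.  Then
$\tau\geq1/10-O(\eta)$.  From now on $j,k,l,m$ denote the indices $3,4,5,6$
in some order.  Put
\[
z_j=x_{1j}x_{2j},\qquad Z_j=X_{1j}X_{2j},\qquad u_j=x_{12j},\qquad
c_j=x_{kl}x_{km}x_{lm}u_j^2 .
\]
Using $h(\Gamma_1+\Gamma_2)\approx B$, then \eqref{e:generic}, and then
\eqref{e:K} for the four triples $12j$, we get
\begin{equation}\label{e:sizes}
\prod_jZ_j\approx B^{1-2\tau},\qquad
\prod_{j<k}X_{jk}\approx B^{1/2+\tau},\qquad
\prod_jX_{12j}\approx B^{1-2\tau}.
\end{equation}
By \eqref{e:K} and \eqref{e:oneT},
\begin{equation}\label{e:cZ}
c_jZ_j\approx B^{1-\tau}\quad\text{for all but at most one }j .
\end{equation}
Each partition $T$ separates nine pairs, so \eqref{e:K} and
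\eqref{e:generic} also give
\begin{equation}\label{e:U}
X_T^2\lesssim B^{9\tau-1/2}.
\end{equation}
Since $u_j$ is coprime to $u_k$, $x_{jl}$ and $x_{jm}$, we have
$\gcd(c_j,c_k)=x_{lm}g$ with $g\lesssim1$.  As $x_{34}$ and $x_{35}$ are
coprime, it follows that $\gcd(c_3,c_4,c_5,c_6)\lesssim1$.

Let $y=y_{(12)(34)(56)}$, which is nonzero.  Two instances of
\eqref{e:rel3} are
\begin{equation}\label{e:two}
\begin{split}
x_{34}y&=\pm z_3x_{45}x_{46}u_3^2\pm z_4x_{35}x_{36}u_4^2,\\
x_{56}y&=\pm z_5x_{36}x_{46}u_5^2\pm z_6x_{35}x_{45}u_6^2 .
\end{split}
\end{equation}
Eliminating $y$ gives
\begin{equation}\label{e:four}
\pm c_3z_3\pm c_4z_4\pm c_5z_5\pm c_6z_6=0 .
\end{equation}
We may assume that the signs here are the same for all $P\in\mathcal P$.  Let
$\mathcal W$ be the set of tuples $(x,u,z)=((x_{jk}),(u_j),(z_j))$ that come
from points of $\mathcal P$.

\medskip\noindent\textbf{Step 2: we have
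$\#\mathcal P\lesssim(1+B^{2\tau-1/2})\#\mathcal W$.}
Fix a tuple in $\mathcal W$.  There are $\lesssim1$ choices for the
$x_{1j}$ and $x_{2j}$, and by \eqref{e:two} there are $O(1)$ choices for $y$.
Relation \eqref{e:rel2} becomes a linear equation
\[
yx_{135}=\pm ax_{134}\pm a'x_{156},\qquad
a=x_{14}x_{25}x_{36}u_4u_5,\quad a'=x_{16}x_{23}x_{45}u_3u_6,
\]
for the primitive vector $(x_{135},x_{134},x_{156})$.  Here $u_4u_5$ is
coprime to $a'$ and $u_3u_6$ is coprime to $a$, so $\gcd(a,a')\lesssim1$.
Write $Q=Q_{(12)(34)(56)}$.  The equation has degree $Q+\delta_{135}$, so
\eqref{e:oneT} and \eqref{e:generic} give
$\max(aX_{134},a'X_{156})\approx h(Q)X_{135}$.  By (A) the number of
solutions is $\lesssim1+X_{134}X_{156}/h(Q)$.  Comparing degrees in
\eqref{e:rel3} shows that
\[
2(Q+\delta_{12})\sim\sum_j(\delta_{1j}+\delta_{2j})
+2\delta_{134}+2\delta_{156},
\]
so $X_{134}X_{156}/h(Q)\asymp X_{12}(\prod Z_j)^{-1/2}\approx B^{2\tau-1/2}$.
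Since $y\neq0$, relations \eqref{e:rel3} and \eqref{e:rel2} now determine the
remaining coordinates $x_{12},x_{136},x_{145},x_{146}$, and hence $P$, up to
$O(1)$ choices.

\medskip\noindent\textbf{Step 3: the case $\tau\geq1/3$.}
Relabel so that $X_{34}X_{56}$ is the largest of the three products
$X_{jk}X_{lm}$.  Choose $z$, $u$, and the four $x_{jk}$ other than $x_{34}$
and $x_{56}$.  Then \eqref{e:two} gives the nonzero integers $x_{34}y$ and
$x_{56}y$ up to $O(1)$ choices, leaving $\lesssim1$ choices for $x_{34}$ and
$x_{56}$.  By \eqref{e:sizes} and Step 2,
\[
\#\mathcal P\lesssim B^{2\tau-1/2}B^{2(1-2\tau)+\frac23(1/2+\tau)}
=B^{11/6-4\tau/3}\leq B^{25/18},
\]
which is stronger than \eqref{e:goal}.

\medskip\noindent\textbf{Step 4: the case $\tau<1/3$.}
By \eqref{e:sizes} there are $\lesssim B^{3/2-\tau}$ pairs $(x,u)$.  Let
$N(x,u)$ be the number of $z$ with $(x,u,z)\in\mathcal W$.  These vectors are
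positive, and are primitive because a prime divides at most two of the $z_j$.
So no two of them are proportional.

They span a space of dimension at most two.  Indeed, if three of them were
independent, then by \eqref{e:four} their vector of $3\times3$ minors would
be a nonzero integer multiple of $(\pm c_j)/\gcd(c_3,\dots,c_6)$.  This gives
$c_jZ_j\lesssim\prod_kZ_k\approx B^{1-2\tau}$ for all $j$, which contradicts
\eqref{e:cZ} when $\eta$ is small.

Suppose that $N\leq N(x,u)<2N$ with $N\geq2$.  The vectors $z$ generate a
lattice of rank two.  Let $(p_{jk})$ be the $2\times2$ minors of a basis.

Assume first that some minor vanishes, say $p_{34}=0$.  Then $z_3/z_4$ is
fixed.  Since $\gcd(z_3,z_4)\lesssim1$, there are $\lesssim1$ choices for
$(z_3,z_4)$.  For each of them, the number of solutions $(z_5,z_6)$ of
\eqref{e:four} is
\[
\ll1+\frac{\gcd(c_5,c_6)Z_5Z_6}{\max(c_5Z_5,c_6Z_6)}
\lesssim1+\frac{X_{34}B^{1-2\tau}}{B^{1-\tau}}\lesssim1 .
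\]
So $N\lesssim1$ in this case.

Assume now that no minor vanishes.  The projection of the lattice to the
coordinates $j,k$ is injective and has determinant $|p_{jk}|$.  Hence
$|p_{jk}|\ll Z_jZ_k/N$.  Each term of the Pl\"ucker relation
\[
p_{34}p_{56}-p_{35}p_{46}+p_{36}p_{45}=0
\]
is therefore a nonzero integer of size $\lesssim B^{1-2\tau}/N^2$.  Two terms
determine the third, so there are $\lesssim B^{2-4\tau}/N^4$ possibilities for
$(p_{jk})$.

We claim that $(p_{jk})$ leaves $\lesssim1$ choices for $x$.  By
\eqref{e:four}, every vector $z$ of the lattice satisfies
\[
x_{56}(\pm x_{45}x_{46}u_3^2z_3\pm x_{35}x_{36}u_4^2z_4)\equiv0
\pmod{x_{34}} .
\]
The coefficient $x_{45}x_{46}u_3^2$ is coprime to $x_{34}$.  Thus
$x_{34}/\gcd(x_{34},x_{56})$ divides $p_{34}$.  The same holds for the other
five pairs, and the claim follows from \eqref{e:generic}.

Given $(p_{jk})$ and $x$, apply \eqref{e:four} to a basis of the plane with
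these Pl\"ucker coordinates.  We see that the primitive vector $u$ lies on
two fixed diagonal quadrics.  All $2\times2$ minors of their coefficient
matrix are nonzero, so their intersection is a smooth irreducible curve of
degree four.  By (B) and \eqref{e:U} there are $\lesssim B^{9\tau/4-1/8}$
choices for $u$.  The number of pairs $(x,u)$ in this case is thus
$\lesssim B^{15/8-7\tau/4}/N^4$.  Their contribution to $\#\mathcal W$ is
\[
\lesssim N\min\Big(B^{3/2-\tau},\frac{B^{15/8-7\tau/4}}{N^4}\Big)
\leq B^{\frac34(3/2-\tau)+\frac14(15/8-7\tau/4)}=B^{51/32-19\tau/16}.
\]
Summing over dyadic $N$, and applying Step 2, we conclude that
\[
\#\mathcal P\lesssim
\big(1+B^{2\tau-1/2}\big)\big(B^{3/2-\tau}+B^{51/32-19\tau/16}\big).
\]
For $1/10\leq\tau\leq1/3$ the largest exponent on the right is $59/40$,
attained at $\tau=1/10$.  Since $\tau\geq 1/10-O(\eta)$, this proves
\eqref{e:goal}.
\end{proof}

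\section{The Igusa quartic and other heights}\label{s:applications}

The sections $s_T$ map $\M$ onto the Igusa quartic $\mathcal I_4$, which
spans a $\PP^4$ in $\PP^9$.  The map contracts each $\delta_{ij}$ onto a line,
and is an isomorphism elsewhere \cite{vdG}.  The function $H$ extends to
$\mathcal I_4(\Q)$ as the restriction of the standard height on $\PP^9$.
Theorem~\ref{t:main} lets us count all of these points.

\begin{proposition}\label{p:Igusa}
There are constants $C$ and $\sigma>0$ such that
\[
\#\{P\in\mathcal I_4(\Q):H(P)\leq B\}
=\frac{45}{\zeta(2)^2}B^2\log B+CB^2+\frac{40}{\zeta(3)}B^{3/2}
+O(B^{3/2-\sigma}).
\]
\end{proposition}

\begin{proof}
The complement of $M_{0,6}$ in $\mathcal I_4$ is the disjoint union of the
ten interiors $M_{0,4}\times M_{0,4}$ of the $\delta_T$, fifteen copies of
$M_{0,4}$, and fifteen points.  Write a point of $M_{0,4}(\Q)$ as a triple of
nonzero coprime integers with sum zero, up to sign, and let its height be the
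largest absolute value.  There are $3\varphi(n)$ points of height $n\geq2$,
where $\varphi$ is Euler's function.

On $\delta_{123}$ the nine nonzero $s_T$ are the products $\pm x_{ij}x_{kl}$
with $i,j\leq3<k,l$, so $H$ is the product of the heights of the two factors.
On $\delta_{12}$ the nonzero $s_T$ are $\pm x_{34}x_{56}$,
$\pm x_{35}x_{46}$ and $\pm x_{36}x_{45}$, so $H$ is the height of the image
in $M_{0,4}$.  The complement therefore contributes
\[
90\sum_{\substack{m,n\geq2\\ mn\leq B}}\varphi(m)\varphi(n)
+45\sum_{2\leq n\leq B}\varphi(n)+15 .
\]
The Dirichlet series of $\varphi*\varphi$ is $\zeta(s-1)^2/\zeta(s)^2$.  By
Vorono\"i's error term $O(x^{1/3+\eps})$ in the divisor problem, the display
equals $45\zeta(2)^{-2}B^2\log B+CB^2+O(B^{4/3+\eps})$.  Now add
Theorem~\ref{t:main}.
\end{proof}

Up to scaling, the nonzero $S_6$-invariant nef classes on $\M$ are
$L_c=-K+c\Delta_3$ with $0\leq c\leq1$.  The endpoints define the Igusa
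quartic and the Segre cubic, and $\sum_i\psi_i=4L_{1/4}$.  For each $c$ the
Batyrev-Manin conjecture \cite{BatyrevManin} predicts $O(B^{1+\eps})$ points of
height at most $B$ on a small enough open set.  The last result shows that
this holds on $M_{0,6}$ if and only if $c\geq1/4$.

\begin{proposition}\label{p:symmetric}
For $0\leq c\leq1$ we have
\[
\#\{P\in M_{0,6}(\Q):H(P)h(\Delta_3)^c\leq B\}=B^{\alpha(c)+o(1)},\qquad
\alpha(c)=\max\Big(1,\frac{3}{2+4c}\Big).
\]
\end{proposition}

\begin{proof}
Write $H(P)=B^s$ and $h(\Delta_3)=B^t$, so that $s,t\geq0$ and $s+ct\leq1$.
If $t\geq2s$ then $s\leq1/(1+2c)$, and Theorem~\ref{t:main} bounds the number
of such points by $O(B^{3/(2+4c)})$.  Suppose that $t\leq2s$.  Summing
\eqref{e:pullback} over $i$ and using \eqref{e:K} gives
$\sum_i\phi_i^*(-K_{\Mf})\sim-5K+2\Delta_3$.  So
$H_5(\phi_i(P))\ll B^{5s/6+t/3}$ for some $i$.  On the triangle
$0\leq t\leq2s$, $s+ct\leq1$ we have $5s/6+t/3\leq\max(5/6,3/(2+4c))$.  The
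upper bound now follows from Lemma~\ref{l:forget}.

For the lower bound, a fiber of $\phi_6$ over a point of $M_{0,5}(\Q)$ is a
copy of $\PP^1$ of degree two for $L_c$, so it contains $\gg B$ points.  Next,
fix $\eta$.  By Lemma~\ref{l:KV} and Propositions~\ref{p:unbalanced}
and~\ref{p:smallD}, for large $A$ there are $\gg A^{3/2}$ points with
$H(P)\leq A$ and $D(P)>A^{3/2-\eta}$.  By \eqref{e:K} they satisfy
$h(\Delta_3)\ll A^5/D^2\leq A^{2+2\eta}$.  Taking
$A\asymp B^{1/(1+2c+2c\eta)}$ and letting $\eta$ tend to zero gives the
exponent $3/(2+4c)$.
\end{proof}

\end{document}
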